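\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\ra{\rightarrow}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\Epin}{\mathrm{Epi}_n}
\newcommand{\Epinp}{\mathrm{Epi}_n^+}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\kmod}{k\text{-}\mathrm{mod}}
\newcommand{\op}{\mathrm{op}}

\begin{document}
\title{$E_n$-cohomology as functor cohomology via the leftmost leaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ziegenhagen's theorem that $E_n$-homology and $E_n$-cohomology of commutative algebras with coefficients are $\Tor$ and $\Ext$ groups over a category of trees. Following a single leaf reduces the theorem to the invertibility of a triangular matrix. The ground ring need not be self-injective.
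\end{abstract}

\maketitle

\section{Introduction}

A commutative algebra $A$ is an $E_n$-algebra for every $n$, so it has $E_n$-homology and $E_n$-cohomology groups with coefficients in any symmetric bimodule $M$. These are defined as derived functors, but there are small complexes computing them: the $n$-fold bar complex if the coefficients are trivial, by work of Benoit Fresse \cite{Fr11}, and a twisted version of it in general, by work of Fresse and Stephanie Ziegenhagen \cite{FZ}.

These complexes are indexed by planar trees with $n$ levels. Muriel Livernet and Birgit Richter organize the trees into a category $\Epin$ in \cite{LR11} and identify $E_n$-homology with trivial coefficients with $\Tor$ over $\Epin$. The main difficulty is to show that representable functors are acyclic. They do so by an induction involving graded trees and homology of small categories. Fresse extends their argument in \cite{Fr09} to show that the linearization of $\Epin$ is Koszul.

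In \cite{Zi16} Ziegenhagen treats arbitrary coefficients by means of a larger category $\Epinp$, a functor $b$ and Loday functors $\mcL(A;M)$ and $\mcL^c(A;M)$, all recalled below. One spectral sequence reduces the acyclicity of representable functors on $\Epinp$ to the result of Livernet and Richter. A second one passes to cohomology when the ground ring is self-injective. We give a direct proof of her main theorem, without this restriction on the ring:

\begin{thm}\label{thm:main}
Over any commutative unital ring $k$, every $k$-projective commutative nonunital algebra $A$ and every symmetric $A$-bimodule $M$ satisfy
$$H^{E_n}_*(A;M) \cong \Tor^{\Epinp}_*(b, \mcL(A;M)) \quad \text{and} \quad H_{E_n}^*(A;M) \cong \Ext_{\Epinp}^*(b, \mcL^{c}(A;M)).$$
\end{thm}

As in \cite{Zi16}, this is a special case of a statement about arbitrary functors, Theorem \ref{thm:functors}. Projectivity of $A$ is not mentioned in \cite[Theorem 1.1]{Zi16}, but it is assumed in the proof, see \cite[Remarks 4.8, 4.10]{Zi16}. We show in Remark \ref{rem:projective} that it cannot be omitted.

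The proof pairs off the morphisms out of a fixed tree according to where they send the leftmost leaf that they do not delete. With respect to this pairing, one block of the differential is triangular with diagonal entries $\pm 1$, and acyclicity follows. There is no induction on $n$, no spectral sequence and no computation with signs. Apart from basic homological algebra we only use the twisted bar complex of \cite{FZ}, which is also the starting point of \cite{Zi16}. In particular the acyclicity result of Livernet and Richter is not an input; the argument reproves it.

Several ingredients have earlier sources. Sorting morphisms by their surviving leaves, and passing to the subtree these span, is taken from \cite[Lemma 5.3]{Zi16}. For $n=1$ our pairing is the one behind the contracting homotopy in \cite[Section 2]{LR11}. In general it is a matching in the sense of discrete Morse theory (see \cite{Fo98}, \cite{Sk06}), though we need no result from that theory. It is suggested by viewing trees as Fox--Neuwirth cells \cite{FoN62} and forgetting one point of a configuration, as in \cite{FaN62}.

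\textbf{Outline:} Section 2 describes $\Epinp$. In section 3 we express the twisted bar complex through a complex $K$ of projective functors. The pairing is constructed in section 4. In section 5 we conclude that $K$ is a resolution and deduce the theorem.

\subsection*{Conventions} We fix an integer $n \geq 1$ and a commutative unital ring $k$. Algebras are commutative and nonunital, and $A_+ = A \oplus k$. We write $[r]=\{0,\dots,r\}$, $\#X$ for the cardinality of a set $X$ and $k[X]$ for the free module on $X$. Numbered references to \cite{FZ}, \cite{LR11} and \cite{Zi16} are to the arXiv versions.

\section{The category $\Epinp$ and its face maps}

The notions in this section come from \cite{LR11} and \cite{Zi16}. We phrase them in terms of vertices.

\begin{defn}
A \emph{tree} $t$ is a sequence $[r_n] \ra \dots \ra [r_1] \ra [r_0]=[0]$ of order-preserving surjections. Its \emph{degree} is $|t| = r_1+\dots+r_n$, the number of edges minus $n$. The elements of $[r_i]$ are the vertices of level $i$, ordered from left to right, and the surjections send a vertex to its \emph{parent}. The \emph{root} has level $0$ and the \emph{leaves} have level $n$. We speak accordingly of children, siblings, ancestors and descendants. A vertex counts as its own ancestor and descendant, but not as its own sibling.

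A \emph{tree map} is a map on vertices which preserves levels and parents and is weakly order-preserving on the children of each vertex.
\end{defn}

A tree is determined by its parent relation and the orders on the sets of children, and we identify trees for which these data are isomorphic. Such an isomorphism is unique. The ancestors of a nonempty set $I$ of leaves of $t$ form a \emph{subtree} $t^I$. We call $I$ \emph{admissible} if it meets the children of each vertex of level $n-1$ in a possibly empty interval.

\begin{defn}[{\cite[Definition 4.1]{Zi16}}]
The category $\Epinp$ has the trees as objects. A morphism $t \ra s$ is a pair $(I,h)$ of an admissible set $I$ of leaves of $t$, called its \emph{support}, and a surjective tree map $h \colon t^I \ra s$. The composite $(J,h') \circ (I,h)$ has support $h^{-1}(J)$ and is given by $h'h$.
\end{defn}

The morphisms whose support consists of all leaves form the category $\Epin$. A morphism $t \ra s$ is determined by its support and its values on leaves.

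\begin{remark}
In \cite{Zi16} the map $h$ is also defined on the vertices of level less than $n$ outside $t^I$, and all choices of these extra values are identified. This gives the same category. Indeed a choice can always be made level by level, since an order-preserving map from a subset of a finite chain to a nonempty chain extends to the whole chain.
\end{remark}

\begin{defn}
The \emph{faces} of a tree $s$ are the following morphisms $e \colon s \ra s'$, all of which lower the degree by one.
\begin{itemize}
\item A \emph{merge} has full support and identifies two adjacent siblings $v<v'$. If these are not leaves, the children of the resulting vertex are ordered by a shuffle of the children of $v$ with those of $v'$. There is one merge for each shuffle.
\item A \emph{deletion} removes a leaf $v$ which is the first or last child of a vertex with at least two children. Its support $I$ consists of all other leaves, and it is the identity on $s^I$.
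\end{itemize}
\end{defn}

Each face $e$ carries a sign $\epsilon(e)=\pm 1$. We record it for completeness, although its value will not matter. Number the vertices other than the root $1,2,\dots$ in depth-first order, parents before children and from left to right. Let $\nu(v)$ be the largest label of a descendant of $v$, and let $N(v)$ be the number of descendants of $v$. A merge of $v<v'$ has sign $(-1)^{\nu(v)}$, multiplied by $(-1)^{N(c)N(c')}$ whenever a child $c'$ of $v'$ is placed before a child $c$ of $v$. The deletion of $v$ has sign $(-1)^{\nu(v)-1}$ if $v$ is a first child and $(-1)^{\nu(v)}$ if it is a last child.

\section{The twisted bar complex via representable functors}

\begin{defn}[{\cite[Definitions 4.3, 4.9]{Zi16}}]
For $F \colon \Epinp \ra \kmod$ and $G \colon (\Epinp)^{\op} \ra \kmod$ put
$$C_m(F) = \bigoplus_{|s|=m} F(s) \quad \text{and} \quad C^m(G) = \bigoplus_{|s|=m} G(s).$$
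These sums are finite. The differentials are $\sum_e \epsilon(e) F(e)$ and $\sum_e \epsilon(e) G(e)$, where $e$ runs through all faces. We denote the homology of $C_*(F)$ by $H^{E_n}_*(F)$ and the cohomology of $C^*(G)$ by $H_{E_n}^*(G)$.
\end{defn}

That the differentials square to zero is part of Lemma \ref{lem:K} below. The examples of interest are the Loday functors
$$\mcL(A;M)(t) = M \otimes A^{\otimes (r_n+1)} \quad \text{and} \quad \mcL^c(A;M)(t) = \Hom_k(A^{\otimes (r_n+1)},M),$$
with one factor $A$ for each leaf of $t$. A morphism $(I,h)$ acts on the first by
$$m \otimes a_0 \otimes \dots \otimes a_{r_n} \mapsto \Big(m \prod_{i \notin I} a_i\Big) \otimes \bigotimes_{l} \Big( \prod_{h(i)=l} a_i \Big),$$
where $l$ runs through the leaves of the target. It acts on the second through the identification $\mcL^c(A;M) = \Hom_{A_+}(\mcL(A;A_+),M)$.

Written out, $C_*(\mcL(A;M))$ is the twisted bar complex $M \otimes \Sigma^{-n}B^n(A)$ of \cite{FZ}. The merges give the differential of the $n$-fold bar complex as described in \cite[Section 3]{LR11}, and the deletions give the twist of \cite[Definition 1.2]{FZ}. Likewise $C^*(\mcL^c(A;M))$ is the corresponding cochain complex. The one result we import thus reads as follows.

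\begin{thm}[{\cite[Theorem 1.3 and Section 2]{FZ}}]\label{thm:FZ}
If $A$ is $k$-projective and $M$ is a symmetric $A$-bimodule, then $C_*(\mcL(A;M))$ is a chain complex with homology $H_*^{E_n}(A;M)$, and $C^*(\mcL^c(A;M))$ is a cochain complex with cohomology $H^*_{E_n}(A;M)$.
\end{thm}

By the Yoneda lemma, the functors $P^s = k[\Epinp(-,s)]$ are projective and satisfy
\begin{equation}\label{eq:yoneda}
P^s \otimes_{\Epinp} F \cong F(s) \quad \text{and} \quad \Nat(P^s,G) \cong G(s).
\end{equation}

\begin{defn}
Let $K_m = \bigoplus_{|s|=m} P^s$. Thus $K(t)=\bigoplus_m K_m(t)$ has as basis the finitely many morphisms $\varphi$ with source $t$, graded by the degree of the target. Define $\partial \colon K_m \ra K_{m-1}$ by
$$\partial \varphi = \sum_e \epsilon(e)\, e \circ \varphi,$$
summing over the faces of the target of $\varphi$. Let $b$ be the cokernel of $\partial \colon K_1 \ra K_0$.
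\end{defn}

There is exactly one tree of degree $0$ and one of degree $1$, and the faces of the latter are one merge and two deletions. Hence $b$ is the functor of \cite[Theorem 5.4]{Zi16}.

\begin{lemma}\label{lem:K}
We have $\partial^2=0$, and there are natural isomorphisms of complexes
$$C_*(F) \cong K \otimes_{\Epinp} F \quad \text{and} \quad C^*(G) \cong \Nat(K,G).$$
\end{lemma}
\begin{proof}
Given $t$, let $A$ consist of the polynomials without constant term in variables $a_0,\dots,a_{r_n}$. A morphism $\varphi\colon t \ra s$ sends $1 \otimes a_0 \otimes \dots \otimes a_{r_n}\in \mcL(A;A_+)(t)$ to a tensor product of monomials, from which $\varphi$ can be read off. This defines an injection $K(t) \ra C_*(\mcL(A;A_+))$ commuting with the differentials. The target is a complex, so $\partial^2=0$. The isomorphisms follow from \eqref{eq:yoneda}.
\end{proof}

\section{Pairing morphisms via the leftmost leaf}

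We will describe a morphism by what it does away from one leaf, together with the position of the image of that leaf. We first list the possible positions.

\begin{defn}
A \emph{position} in a tree $u$ is a tree $s$ containing $u$ as a subtree, together with a distinguished leaf of $s$ whose ancestors include all vertices of $s$ outside $u$. These new vertices, if there are any, form an unbranched path ending in the distinguished leaf. We call this path the \emph{stalk}. A vertex $w$ of $u$ defines positions as follows.
\begin{itemize}
\item If $w$ is not the root, $\lambda_w$ is the position whose stalk starts with a new sibling immediately to the left of $w$.
\item If $w$ is not a leaf, $\rho_w$ is the position whose stalk starts with a new last child of $w$. If $w$ is a leaf, $\rho_w$ is $u$ itself with distinguished leaf $w$.
\end{itemize}
\end{defn}

The first vertex of a stalk either has a next sibling to its right or is a last child. Therefore every position in $u$ occurs exactly once among the $\lambda_w$ and $\rho_w$. Note that $\lambda_w$ has one vertex more than $\rho_w$.

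For the rest of this section fix a tree $t$. To an admissible set $I$ with $\#I \geq 2$ we attach the following notation. Let $x$ be the leftmost leaf in $I$, let $x_i$ be its ancestor of level $i$, and put $I' = I \setminus \{x\}$. The vertices of $t^I$ outside $t^{I'}$ are $x_j,\dots,x_n$ for some $j \geq 1$. In $t^I$ the vertices $x_{j+1},\dots,x_n$ have no siblings, while $x_j$ is the first of at least two children of $x_{j-1}$. Let $y$ be the second of these children.

\begin{defn}
A \emph{marking} is a triple $\mu=(I,g,w)$ consisting of
\begin{itemize}
\item an admissible set $I$ of leaves of $t$ with $\#I \geq 2$,
\item a surjective tree map $g \colon t^{I'} \ra u$,
\item a vertex $w$ of $u$ which is a descendant of $g(y)$ or of a sibling to the left of $g(y)$.
\end{itemize}
Its \emph{weight} is $(\#I, |u|, l)$, where $l$ is the number of siblings to the left of $w$ in $u$. We order weights lexicographically.
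\end{defn}

\begin{lemma}\label{lem:basis}
For each marking $\mu=(I,g,w)$ there are morphisms $\lambda(\mu)$ and $\rho(\mu)$ with support $I$ which extend $g$ by sending $x$ to the distinguished leaf of $\lambda_w$ and of $\rho_w$, respectively. Every morphism with source $t$ whose support has at least two elements occurs exactly once in this list.
\end{lemma}
\begin{proof}
A morphism $(I,h) \colon t \ra s$ with $\#I \geq 2$ restricts to a surjection $g \colon t^{I'} \ra u=h(t^{I'})$, and $(s,h(x))$ is a position in $u$. The morphism is determined by $I$, $g$ and this position. So we fix $I$ and $g$ and ask which positions occur.

Given a position, let $q$ be the ancestor of level $j$ of its distinguished leaf. We have to send $x_j,\dots,x_n$ to the path from $q$ to this leaf. The only conditions for obtaining a tree map concern the parent and the siblings of $x_j$, and they say that
\begin{equation}\label{eq:condition}
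q \text{ equals } g(y) \text{ or is a sibling to the left of } g(y).
\end{equation}
If this holds, the map is surjective, because its image contains $u$ and the distinguished leaf.

Let the position be $\lambda_w$ or $\rho_w$. If $w$ has level less than $j$, then $q$ is a new last child or the child of a new vertex, so \eqref{eq:condition} fails. Otherwise $w$ has an ancestor $\bar w$ of level $j$, and $q$ is either $\bar w$ or a new sibling immediately to the left of $\bar w$. In both cases \eqref{eq:condition} holds for $q$ if and only if it holds for $\bar w$. Hence the position occurs if and only if $(I,g,w)$ is a marking.
\end{proof}

Let $L$ be the span of the $\lambda(\mu)$, let $R$ be the span of the $\rho(\mu)$, and let $S$ be the span of the morphisms supported on a single leaf. By the lemma
$$K(t) = L \oplus R \oplus S$$
as graded modules. The summand $S$ is concentrated in degree zero, and the degree of $\lambda(\mu)$ exceeds that of $\rho(\mu)$ by one. Let $\pi \colon K(t) \ra R$ be the projection.

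\begin{lemma}\label{lem:triangular}
For every marking $\mu$, the element $\pi\partial \lambda(\mu)$ is $\pm \rho(\mu)$ plus a linear combination of elements $\rho(\mu')$ with $\mu'$ of smaller weight.
\end{lemma}
\begin{proof}
Let $\mu=(I,g,w)$, let $s \supset u$ be the target of $\lambda(\mu)$, and let $v$ be the first vertex of its stalk. No other vertex of the stalk has a sibling, so a face $e$ of $s$ is of one of three kinds.
\begin{enumerate}
\item It is a deletion. Then the support of $e \circ \lambda(\mu)$ is smaller than $I$.
\item It merges two vertices of $u$. Then the support is still $I$, but the image $e(u)$ of $t^{I'}$ has smaller degree than $u$.
\item It merges $v$ with an adjacent sibling $z$. Then $e$ maps $u$ isomorphically onto its image, so $I$ and $g$ do not change. If $z$ is a leaf, there is one such merge, and it gives the position $\rho_z$. If not, the merges insert the only child of $v$ among the children of $z$ in all possible ways. Exactly one of them gives $\rho_z$, and the others give the positions $\lambda_c$ for the children $c$ of $z$.
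\end{enumerate}
Any term $\rho(\mu')$ arising from (1) or (2) has smaller weight. In (3) the vertex $z$ is either $w$ or the sibling $w^-$ preceding $w$ in $u$, if there is one. After applying $\pi$, these contribute $\pm\rho(\mu)$ and $\pm\rho(I,g,w^-)$, and $(I,g,w^-)$ has smaller weight than $\mu$.
\end{proof}

\begin{example}
Let $n=2$ and let $t$ be the tree with $r_1=r_2=1$. As in the proof of Lemma \ref{lem:K}, write morphisms as elements of $A_+ \otimes B^2(A)$. Then $S$ is spanned by $a_0[[a_1]]$ and $a_1[[a_0]]$. There are two markings, with $w$ of level $1$ and $2$, and the corresponding pairs $(\lambda(\mu),\rho(\mu))$ are
$$\big(\,[[a_0]|[a_1]],\ [[a_1|a_0]]\,\big) \quad \text{and} \quad \big(\,[[a_0|a_1]],\ [[a_0a_1]]\,\big).$$
In accordance with the lemma,
$$\partial [[a_0]|[a_1]] = [[a_0|a_1]] - [[a_1|a_0]] \quad \text{and} \quad \partial [[a_0|a_1]] = [[a_0a_1]] - a_0[[a_1]] - a_1[[a_0]].$$
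\end{example}

\section{$E_n$-homology and $E_n$-cohomology as $\Tor$ and $\Ext$}

\begin{proposition}\label{prop:resolution}
The complex $K$ is a projective resolution of $b$.
\end{proposition}
\begin{proof}
Each $K_m$ is projective, and $H_0(K)=b$ by definition. Fix a tree $t$. By Lemma \ref{lem:triangular}, listing the markings by weight represents $\pi\partial \colon L_{m+1} \ra R_m$ by a finite triangular matrix with diagonal entries $\pm 1$. Hence $\pi\partial \colon L \ra R$ is bijective.

Let $\xi \in K_m(t) = L_m \oplus R_m$ be a cycle of degree $m>0$. By surjectivity there is $\eta \in L_{m+1}$ with $\pi\partial\eta = \pi\xi$. Then $\xi - \partial\eta$ lies in $L_m$ and is annihilated by $\pi\partial$. By injectivity $\xi=\partial\eta$.
\end{proof}

\begin{thm}\label{thm:functors}
Over any commutative unital ring $k$ there are isomorphisms
$$H_*^{E_n}(F) \cong \Tor_*^{\Epinp}(b,F) \quad \text{and} \quad H^*_{E_n}(G) \cong \Ext^*_{\Epinp}(b,G),$$
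natural in $F \colon \Epinp \ra \kmod$ and $G \colon (\Epinp)^{\op} \ra \kmod$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:resolution} the right hand sides are computed by $K \otimes_{\Epinp} F$ and $\Nat(K,G)$. By Lemma \ref{lem:K} these complexes are $C_*(F)$ and $C^*(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $F=\mcL(A;M)$ and $G=\mcL^c(A;M)$ and apply Theorem \ref{thm:FZ}.
\end{proof}

\begin{remark}
The same argument applies to $\Epin$: allow only full supports and omit the deletions. Then $S=0$ and $K(t)$ is exact if $t$ has at least two leaves, while $K(t)=k$ if $t$ has one leaf. This recovers \cite[Theorem 4.1]{LR11}.
\end{remark}

\begin{remark}\label{rem:projective}
Theorem \ref{thm:functors} identifies the homology and cohomology of the twisted bar complexes with $\Tor$ and $\Ext$ for every algebra $A$. Projectivity only enters when these complexes are compared with the derived functors $H_*^{E_n}(A;M)$ and $H^*_{E_n}(A;M)$. Without it both isomorphisms of Theorem \ref{thm:main} can fail, even over a self-injective ring.

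Take $n=1$, $k=\mathbb{Z}/4$, $A=\mathbb{Z}/2$ with zero product and $M=k$ with zero action. All faces act by zero on the Loday functors, so $\Tor_2^{\mathrm{Epi}_1^+}(b,\mcL(A;k)) = A^{\otimes 3}$ and $\Ext^2_{\mathrm{Epi}_1^+}(b,\mcL^c(A;k)) = \Hom_k(A^{\otimes 3},k)$ have order $2$. On the other hand, the derived functors do not change if we replace $A$ by a $k$-free resolution $Q$ with zero product. Now \cite[Theorem 1.3]{FZ} also holds for differential graded algebras which are cofibrant as complexes. It shows that $H_*^{E_1}(A;k)$ is the homology of $\bigoplus_{m \geq 1} \Sigma^{m-1}Q^{\otimes m}$, and that the dual complex computes the cohomology. Thus
$$H_2^{E_1}(A;k) \cong \Tor_1^k(A,A) \oplus A^{\otimes 3}$$
has order $4$, and so does its dual $H^2_{E_1}(A;k)$.
\end{remark}

\end{document}
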